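# One descent orbit: a short existence proof for superlinear Neumann problems of mixed order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipierro, Proietti Lippi, Sportelli and Valdinoci obtained nontrivial solutions of a superlinear Neumann problem for a superposition of fractional Laplacians. They use the mountain pass theorem below the first eigenvalue and the linking theorem otherwise. We give one short proof for all values of the parameter, using neither theorem and with one hypothesis fewer. We iterate an explicit gradient step whose step size is the distance to a closed set, and Brouwer's theorem provides an orbit whose energy stays above a positive level. We also show that the condition $u\in L^2(\mathbb R^N)$, which the original definition of solution imposes in one case, cannot be met in general.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^N$ be a bounded Lipschitz domain. Let $\alpha\ge0$, and let $\mu$ be a finite nonnegative Borel measure on $(0,1)$, with $\alpha$ and $\mu$ not both zero. The problem is

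$$-\alpha\Delta u+\int_{(0,1)}(-\Delta)^su\,d\mu(s)+u=\lambda u+f(x,u)\quad\text{in }\Omega,$$

with the homogeneous $(\alpha,\mu)$-Neumann conditions of [1]. These are the natural boundary conditions of the weak formulation (2) below.

The usual normalizing constant of $(-\Delta)^s$ satisfies $0<c_{N,s}\le C_N\,s(1-s)$. Hence the kernel

$$k(z)=\int_{(0,1)}\frac{c_{N,s}}{|z|^{N+2s}}\,d\mu(s)\qquad\text{satisfies}\qquad\int_{\mathbb R^N}\min\{1,|z|^2\}\,k(z)\,dz<\infty. \tag{1}$$

Write $|u|_2$ for the norm of $L^2(\Omega)$, let $Q=\mathbb R^{2N}\setminus(\mathbb R^N\setminus\Omega)^2$, and set

$$\|u\|^2=|u|_2^2+\alpha|\nabla u|_2^2+\frac12\iint_Q(u(x)-u(y))^2\,k(x-y)\,dx\,dy .$$

Let $H$ be the space of measurable functions on $\mathbb R^N$ with $\|u\|<\infty$, where $u|_\Omega\in H^1(\Omega)$ is required if $\alpha>0$. If $\mu=0$, let $H=H^1(\Omega)$. This is the space $\mathcal H_{\alpha,\mu}(\Omega)$ of [1], and $\langle\cdot,\cdot\rangle$ denotes its inner product. A *weak solution* is a function $u\in H$ such that

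$$\langle u,v\rangle=\int_\Omega\big(\lambda u+f(x,u)\big)v\,dx\qquad\text{for all }v\in H. \tag{2}$$

If $\alpha>0$, put $\sigma=1$. Otherwise fix any $\sigma\in(0,1)$ with $\mu([\sigma,1))>0$. Let $2^*_\sigma=2N/(N-2\sigma)$, read as $\infty$ if $N\le2\sigma$.

Let $f$ be a Carathéodory function and $F(x,t)=\int_0^tf(x,\xi)\,d\xi$. We assume, for a.e. $x\in\Omega$:

* **(f1)** $|f(x,t)|\le C(1+|t|^{p-1})$ for some $p\in(2,2^*_\sigma)$.
* **(f2)** $f(x,t)/t\to0$ as $t\to0$, uniformly in $x$.
* **(f3)** $0<\vartheta F(x,t)\le tf(x,t)$ for $|t|>r$, for some $\vartheta>2$ and $r\ge0$.

**Theorem 1.** *Let $\lambda\in\mathbb R$ and assume (f1)–(f3). If $\lambda\ge1$, assume also that $F\ge0$. Then (2) has a nonzero solution.*

The threshold $1$ is the first eigenvalue. When $r=0$, the condition $F\ge0$ follows from (f3).

### Previous results

The cases $\lambda<1$ and $\lambda\ge1$ are Theorems 1.2 and 1.3 of [1]. Both assume in addition that

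$$F(x,t)\ge a_3|t|^{\tilde\vartheta}-a_4(x),\qquad a_3>0,\quad\tilde\vartheta>2,\quad a_4\in L^1(\Omega). \tag{3}$$

They have separate proofs, which use the functional and spectral theory of [2] and quote the mountain pass theorem [3] and the linking theorem [4]. For $\lambda\ge1$, the paper [1] works in a subspace $\widetilde H\subset H$, introduced in order to have a complete orthogonal system.

Aikyn [5] extended both results to superpositions of $p$-Laplacians, again assuming the analogue of (3). That proof uses the mountain pass theorem, the cohomological index and linking over cones.

The shortest earlier route I know is to carry the textbook argument over to $H$. See [4, Chapter 5] and [6, Chapter 2], and [7] for nonlocal Dirichlet problems. That argument rests on the linking theorem, whose usual proofs set up a minimax over a class of maps. They then either integrate a pseudo-gradient field built with a partition of unity [4, 6], or apply Ekeland's principle in a space of maps [8]. The plain gradient flow is not available here, since $f$ is only continuous in $t$.

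### What is new

1. **The proof.** The one-line formula (4) replaces the deformation lemma. There is no pseudo-gradient field, partition of unity, differential equation, variational principle or minimax class. One argument covers every $\lambda$, and no auxiliary space is needed.
2. **Hypothesis (3) is removed.**
3. **The role of $\widetilde H$ is settled** in Section 4. Theorem 1 contains Theorem 1.2 of [1]. It also gives Theorem 1.3 exactly as stated when $\alpha=0$ or $\mu=0$. In the remaining case it gives everything except the condition $u\in L^2(\mathbb R^N)$ built into $\widetilde H$. That condition cannot be proved: Proposition 3 shows that with it the statement is false.

Besides basic integration and Hilbert space theory, the proof of Theorem 1 uses three classical facts.

* *Brouwer's theorem.* A continuous self-map of a finite-dimensional closed ball has a fixed point.
* *The spectral theorem.* A compact self-adjoint operator has an orthonormal basis of eigenvectors. Only finitely many eigenvalues, counted with multiplicity, lie outside any neighbourhood of $0$.
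* *Rellich's theorem.* The embedding $H^\sigma(\Omega)\subset L^p(\Omega)$ is compact for $1\le p<2^*_\sigma$. For $\sigma<1$ see [9, Corollary 7.2]; the case $N\le2\sigma$ follows by lowering $\sigma$.

**Credits.** The statement of Lemma 2 is a form of Rabinowitz's linking theorem, and the map $\phi$ in its proof is the standard one from [4, 6]. The estimates of Section 3 are classical in kind [3, 4], as is the argument by normalization and Fatou's lemma [10]. Inequality (6) is Armijo's condition [11], and summing it along an orbit is the idea of Caristi's fixed point theorem. Selecting one trajectory by nested compact sets is a shooting argument in the spirit of Ważewski; compare the gradient flow treatment in [12]. Truong [13] constructed continuous Armijo steps for locally Lipschitz gradients by a partition of unity. I have not seen the step (4), or the resulting proof of Lemma 2, elsewhere.

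## 2. A descent orbit

In this section $H$ is any real Hilbert space, and $I'(u)\in H$ denotes the gradient.

**Lemma 2.** *Let $I\in C^1(H)$. Let $Y\subset H$ be a finite-dimensional subspace, possibly $\{0\}$, let $e\in Y^\perp$ be a unit vector, and put $E=Y+[0,\infty)e$. Suppose that, for some $R,\rho,\beta>0$,*

* *(a) $I\le0$ on $Y$ and on $\{u\in E:\|u\|\ge R\}$;*
* *(b) $I\ge\beta$ on $S=\{u\in Y^\perp:\|u\|=\rho\}$.*

*Then there is a sequence $(u_n)_{n\ge0}$ with $\beta\le I(u_n)\le I(u_0)$ and $\liminf\|I'(u_n)\|=0$.*

**Proof.** *The step.* The set

$$\Sigma=\Big\{(u,t)\in H\times\mathbb R:\ I(u)\le0\ \text{ or }\ \big\langle I'(u-tI'(u)),\,I'(u)\big\rangle\le\tfrac12\|I'(u)\|^2\Big\}$$

is closed and contains $(0,0)$. Define a continuous map $T:H\to H$ by

$$Tu=u-\tau(u)\,I'(u),\qquad\tau(u)=\operatorname{dist}\big((u,0),\Sigma\big). \tag{4}$$

Putting $t=0$ in the definition of $\Sigma$ shows that

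$$Tu=u\iff I(u)\le0\ \text{ or }\ I'(u)=0. \tag{5}$$

For $0\le t<\tau(u)$ we have $(u,t)\notin\Sigma$, so $\frac{d}{dt}I(u-tI'(u))<-\frac12\|I'(u)\|^2$. Integration gives

$$I(Tu)\le I(u)-\tfrac12\|I'(u)\|\,\|Tu-u\|. \tag{6}$$

*An orbit that stays above $\beta$.* Let $P$ be the orthogonal projection onto $Y$, let $V=Y\oplus\mathbb Re$, and put $\phi(u)=Pu+\|u-Pu\|e$. The map $\phi:H\to E$ fixes each point of $E$, and $\phi^{-1}(\rho e)=S$.

Fix $n\ge0$. Define $h:V\to V$ to be $\phi\circ T^n$ on $E$ and the identity on $V\setminus E$. By (a) and (5), $h(v)=v$ whenever $v\in Y$ or $\|v\|\ge R$. Since $Y$ is the boundary of $E$ in $V$, the map $h$ is continuous.

Thus $v\mapsto v-h(v)+\rho e$ is continuous and bounded on $V$. By Brouwer's theorem it has a fixed point $v$, that is, $h(v)=\rho e$. Since $h$ maps $V\setminus E$ into itself, $v\in E$. Hence $T^nv\in S$, and by (b) the set

$$M_n=\{v\in E:\ I(T^nv)\ge\beta\}$$

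is nonempty.

The sets $M_n$ are closed, they decrease by (6), and $M_0$ is bounded by (a). By compactness they have a common point $u_0$. Its orbit $u_n=T^nu_0$ satisfies $\beta\le I(u_n)\le I(u_0)$.

*The gradient along the orbit.* Summing (6) gives

$$\sum_n\|I'(u_n)\|\,\|u_{n+1}-u_n\|\le2\,(I(u_0)-\beta).$$

If $\liminf\|I'(u_n)\|>0$, then $(u_n)$ is a Cauchy sequence. By continuity its limit $u$ satisfies $Tu=u$, $I(u)\ge\beta$ and $I'(u)\ne0$. This contradicts (5). ∎

## 3. Proof of Theorem 1

The letter $C$ denotes constants that may change from line to line.

### Step 1. The space and the functional

The space $H$ is a Hilbert space. This is clear if $\mu=0$. Otherwise $k>0$, so $\|\cdot\|$ is a norm. A Cauchy sequence has a subsequence for which $u_n(x)$ converges a.e. in $\Omega$ and $u_n(x)-u_n(y)$ converges a.e. in $\Omega\times\mathbb R^N$. This subsequence therefore converges a.e. in $\mathbb R^N$ to some $u$. Fatou's lemma, with the completeness of $H^1(\Omega)$ if $\alpha>0$, gives $\|u_n-u\|\to0$.

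Restriction to $\Omega$ maps $H$ boundedly into $H^\sigma(\Omega)$. This is clear if $\alpha>0$. If $\alpha=0$, it holds because, for $0<|z|\le \ell=\operatorname{diam}\Omega$,

$$k(z)\ge|z|^{-N-2\sigma}\int_{[\sigma,1)}c_{N,s}\,\ell^{\,2\sigma-2s}\,d\mu(s),$$

and the integral is positive. By Rellich's theorem, restriction is compact from $H$ to $L^p(\Omega)$ and to $L^2(\Omega)$.

Set

$$q(u)=\|u\|^2-\lambda|u|_2^2,\qquad\Psi(u)=\int_\Omega F(x,u)\,dx,\qquad I=\tfrac12q-\Psi .$$

By (f1) and dominated convergence, $u\mapsto\lambda u+f(x,u)$ is continuous from $L^p(\Omega)$ to $L^{p/(p-1)}(\Omega)$. Hence $I\in C^1(H)$ and $I'(u)=u-K(u)$, where $\langle K(u),v\rangle$ is the right side of (2). Moreover, $K$ maps bounded sets to relatively compact sets. The critical points of $I$ are the weak solutions.

### Step 2. One inequality

For every $A\in\mathbb R$ there is a constant $C_A$ such that

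$$\Psi(u)+\tfrac12\|u\|^2\ge A|u|_2^2-C_A\qquad\text{for all }u\in H. \tag{7}$$

Under (3) this is immediate, so the rest of this step serves only to remove (3).

By (f3), $F(x,t)/|t|^\vartheta$ is positive and nondecreasing in $|t|$ on each half-line $\pm t>r$. So $F(x,t)/t^2\to\infty$ as $|t|\to\infty$, for a.e. $x$. Also $F\ge-C$, by (f1) and (f3).

If (7) fails, there are $A>0$ and $w_n\in H$ with

$$\Psi(w_n)+\tfrac12\|w_n\|^2\le Am_n^2-n,\qquad m_n=|w_n|_2 .$$

Then $m_n\to\infty$, while $\|w_n\|/m_n$ and $\Psi(w_n)/m_n^2$ stay bounded. Along a subsequence, $w_n/m_n\to w$ in $L^2(\Omega)$ and a.e., with $|w|_2=1$. At a.e. point where $w\ne0$ we have $F(x,w_n)/m_n^2\to\infty$. Fatou's lemma gives $\Psi(w_n)/m_n^2\to\infty$, a contradiction.

### Step 3. The hypotheses of Lemma 2

Define $B:H\to H$ by $\langle Bu,v\rangle=\int_\Omega uv\,dx$, so that $q(u)=\langle u-\lambda Bu,u\rangle$. The operator $B$ is compact and self-adjoint, with $0\le B\le1$. It has infinite rank, because it is injective on $C_c^\infty(\Omega)$, which lies in $H$ by (1).

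Let $Y$ be the span of the eigenvectors whose eigenvalue $\nu$ satisfies $\lambda\nu\ge1$. Then $\dim Y<\infty$, and $Y=\{0\}$ if $\lambda<1$. For the other eigenvalues, including $\nu=0$ if it occurs, the numbers $1-\lambda\nu$ are positive and can accumulate only at $1$. So, for some $\delta>0$,

$$q\le0\ \text{ on }Y,\qquad q(u)\ge\delta\|u\|^2\ \text{ on }Y^\perp .$$

Choose a unit eigenvector $e\in Y^\perp$ with positive eigenvalue. Then $|u|_2^2=\langle Bu,u\rangle\ge c\|u\|^2$ on $Y\oplus\mathbb Re$, for some $c>0$.

*Condition (a).* We have $I\le0$ on $Y$, because either $Y=\{0\}$ or $F\ge0$. On $Y\oplus\mathbb Re$, inequality (7) with $A=2/c-\lambda/2$ gives

$$I(u)\le\|u\|^2-\tfrac2c|u|_2^2+C\le C-\|u\|^2 .$$

*Condition (b).* By (f1) and (f2), $F(x,t)\le\frac\delta4t^2+C|t|^p$. Hence $I(u)\ge\frac\delta4\|u\|^2-C\|u\|^p$ on $Y^\perp$. So (b) holds for small $\rho$, with $\beta=\delta\rho^2/8$.

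### Step 4. Passing to the limit

By Lemma 2, after passing to a subsequence, there are $u_n\in H$ with $\beta\le I(u_n)\le C$ and $I'(u_n)\to0$.

Put $\kappa=(\vartheta-2)/3$ and $\gamma=2+2\kappa=\vartheta-\kappa$. By (f1) and (f3), $tf(x,t)\ge\vartheta F(x,t)-C$ for all $t$. Using this and then (7) with $A=\lambda$, we get

$$\gamma I(u)-\langle I'(u),u\rangle\ \ge\ \kappa\big(q(u)+\Psi(u)\big)-C\ \ge\ \tfrac\kappa2\|u\|^2-C .$$

At $u=u_n$ the left side is at most $C(1+\|u_n\|)$, so $(u_n)$ is bounded. Therefore $u_n=I'(u_n)+K(u_n)$ has a convergent subsequence. Its limit $u$ satisfies $I'(u)=0$ and $I(u)\ge\beta>0=I(0)$. Thus $u$ is a nonzero weak solution. ∎

## 4. The smaller solution space

This section is not needed for Theorem 1. It compares that theorem with the wording of [1, Theorem 1.3], where both the solution and the test functions are taken in

$$\widetilde H=\begin{cases}H&\text{if }\mu=0,\\ \{u\in H:\ \mathcal Nu=0\text{ in }\mathbb R^N\setminus\overline\Omega\}&\text{if }\alpha=0,\\ H\cap L^2(\mathbb R^N)&\text{if }\alpha>0\text{ and }\mu\ne0.\end{cases}$$

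Here $\mathcal Nu(y)=\int_\Omega(u(y)-u(x))\,k(x-y)\,dx$ is the integral with respect to $\mu$ of the nonlocal normal derivatives of [14]. Our solution satisfies (2) for all test functions in $H\supset\widetilde H$. The only question is whether it belongs to $\widetilde H$.

Let $\mu\ne0$ and let $u$ be a weak solution. Testing (2) with $v\in C_c^\infty(\mathbb R^N\setminus\overline\Omega)$ gives $\int v\,\mathcal Nu=0$. So, after changing $u$ on a null set, $\mathcal Nu=0$ outside $\overline\Omega$. Equivalently,

$$u(y)=\frac{\int_\Omega u(x)\,k(x-y)\,dx}{\int_\Omega k(x-y)\,dx}\qquad\text{for all }y\notin\overline\Omega. \tag{8}$$

Thus the exterior Neumann condition always holds, and $u\in\widetilde H$ if $\alpha=0$. This proves [1, Theorem 1.3] as stated whenever $\alpha=0$ or $\mu=0$.

In the remaining case, square integrability on all of $\mathbb R^N$ has to be dropped.

**Proposition 3.** *Let $\alpha>0$, $\mu\ne0$, $\lambda=1$ and $2<p<2_1^*$. There is a strictly positive $a\in C(\overline\Omega)$ such that, for $f(x,t)=a(x)|t|^{p-2}t$, no nonzero $u\in\widetilde H$ satisfies the identity in (2) for all $v\in\widetilde H$.*

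Such an $f$ satisfies every hypothesis of [1], including (3). We use the following case of the Sard–Smale transversality theorem [15, Theorem 5.4].

> Let $X,\Lambda,W$ be separable Banach spaces, let $O\subset X\times\Lambda$ be open, and let $G:O\to W$ be $C^1$. Suppose that at every zero $(u,a)$ of $G$, the derivative $DG$ is onto and $D_uG$ is Fredholm of negative index. Then the set of $a$ for which $G(\cdot,a)$ has a zero is meagre in $\Lambda$.

**Proof.** *Any such $u$ is a weak solution with mean zero.* Let $v\in H$, and take $R$ with $\overline\Omega\subset\{|y|<R\}$. We use the inequality $v(y)^2\le2v(x)^2+2(v(x)-v(y))^2$ for $x\in\Omega$. Since $k$ has a positive lower bound on bounded sets, it shows that $v\in L^2_{\rm loc}(\mathbb R^N)$. Together with (1), it also shows that

$$\|v\mathbf 1_{\{|y|>R\}}\|^2=\int_{|y|>R}\int_\Omega v(y)^2\,k(x-y)\,dx\,dy$$

is finite, and hence tends to $0$ as $R\to\infty$. So $\widetilde H$ is dense in $H$, and $u$ is a weak solution. Testing with $u$ shows that $u|_\Omega\ne0$.

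The ratio $k(x-y)/k(y)$ lies between the $N$th and $(N+2)$th powers of $|y|/|x-y|$. So it tends to $1$ as $|y|\to\infty$, uniformly for $x\in\Omega$. By (8), $u(y)$ tends to the mean of $u$ over $\Omega$, a behaviour already observed in [14, 2]. Since $u\in L^2(\mathbb R^N)$, this mean is zero.

*For generic $a$ there is no such solution.* The space $H$ is separable, since it embeds isometrically in a finite product of separable $L^2$ spaces. Write $I_a$ for the functional with weight $a$. On the open set

$$O=\{(u,a)\in H\times C(\overline\Omega):\ u|_\Omega\ne0,\ \min a>0\}$$

define

$$G(u,a)=\Big(I_a'(u),\ \int_\Omega u\,dx\Big)\in H\times\mathbb R .$$

This map is $C^1$ because $p>2$. The derivative $D_uG$ is a compact perturbation of $w\mapsto(w,0)$, so it is Fredholm of index $-1$. The range of $DG$ thus contains a closed subspace of finite codimension, and is itself closed.

Let $(v,c)$ be orthogonal to this range. Varying $a$ gives $\int_\Omega b\,|u|^{p-2}uv\,dx=0$ for every $b\in C(\overline\Omega)$. Hence $uv=0$ a.e. in $\Omega$. Varying $u$, and using $|u|^{p-2}v=0$, gives

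$$\langle w,v\rangle-\int_\Omega wv\,dx+c\int_\Omega w\,dx=0\qquad\text{for all }w\in H.$$

Taking $w=1$ gives $c=0$. Taking $w=v$ then gives $v(x)=v(y)$ a.e. on $Q$, so $v$ is constant. Since $uv=0$ in $\Omega$ and $u|_\Omega\ne0$, we get $v=0$.

Hence $DG$ is onto, and the weights $a$ for which $G(\cdot,a)$ has a zero form a meagre set. By Baire's theorem, some strictly positive $a$ lies outside it. ∎

## References

1. S. Dipierro, E. Proietti Lippi, C. Sportelli, E. Valdinoci, *Some nonlinear problems for the superposition of fractional operators with Neumann boundary conditions*, arXiv:2404.11091 (2024). Statements and numbering refer to the arXiv version.
2. S. Dipierro, E. Proietti Lippi, C. Sportelli, E. Valdinoci, *The Neumann condition for the superposition of fractional Laplacians*, arXiv:2402.05514 (2024).
3. A. Ambrosetti, P. H. Rabinowitz, *Dual variational methods in critical point theory and applications*, J. Funct. Anal. 14 (1973), 349–381.
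4. P. H. Rabinowitz, *Minimax Methods in Critical Point Theory with Applications to Differential Equations*, CBMS Regional Conf. Ser. Math. 65, Amer. Math. Soc., 1986.
5. Y. Aikyn, *Nontrivial solutions for nonlinear problems driven by a superposition of fractional $p$-Laplacians with Neumann boundary conditions*, arXiv:2512.12351 (2025).
6. M. Willem, *Minimax Theorems*, Birkhäuser, 1996.
7. R. Servadei, E. Valdinoci, *Variational methods for non-local operators of elliptic type*, Discrete Contin. Dyn. Syst. 33 (2013), 2105–2137.
8. H. Brezis, L. Nirenberg, *Remarks on finding critical points*, Comm. Pure Appl. Math. 44 (1991), 939–963.
9. E. Di Nezza, G. Palatucci, E. Valdinoci, *Hitchhiker's guide to the fractional Sobolev spaces*, Bull. Sci. Math. 136 (2012), 521–573.
10. L. Jeanjean, *On the existence of bounded Palais–Smale sequences and application to a Landesman–Lazer-type problem set on $\mathbb R^N$*, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787–809.
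11. L. Armijo, *Minimization of functions having Lipschitz continuous first partial derivatives*, Pacific J. Math. 16 (1966), 1–3.
12. J. Bisgard, *Mountain passes and saddle points*, SIAM Rev. 57 (2015), 275–292.
13. T. T. Truong, *Convergence to minima for the continuous version of Backtracking Gradient Descent*, arXiv:1911.04221 (2019).
14. S. Dipierro, X. Ros-Oton, E. Valdinoci, *Nonlocal problems with Neumann boundary conditions*, Rev. Mat. Iberoam. 33 (2017), 377–416.
15. D. Henry, *Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations*, London Math. Soc. Lecture Note Ser. 318, Cambridge Univ. Press, 2005.
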